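\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\FF}{\mathfrak F}
\newcommand{\eps}{\varepsilon}
\newcommand{\udens}{\overline{\mathsf d}}
\newcommand{\udlog}{\overline{\mathsf d}_{\log}}
\newcommand{\lc}{\operatorname{lc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
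\newtheorem{remark}[theorem]{Remark}

\title[Density thresholds for infinite linear configurations]{Exact density thresholds for\\ infinite linear sumset configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how dense a set of integers must be to contain a translate of an infinite linear
sumset configuration. The configuration may have any number of summands, which may repeat and
occur in any order; we assume that certain ratios of sums of its coefficients are distinct.
For logarithmic density, the threshold of any family of such configurations equals the constant
in a finite extremal problem about their leading coefficients. For finite families we also
obtain the thresholds for lower and upper density.
In particular, every set of positive upper logarithmic density contains a translate of
$\{b+mb':b,b'\in B,\ b\ne b'\}$ for some $m\ge2$ and some infinite $B$, and likewise for any number
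of summands. This answers the form of a question of Kra, Moreira, Richter and Robertson that was
left open by Li and Su. The threshold for containing some $\ell B+mB+t$ is $1/3$, the constant in
Erd\H{o}s's problem on sum-free subsets. For every $k$, every finite colouring of $\N$ has a
monochromatic unrestricted sumset $m_1B+\dots+m_kB$ with $B$ infinite and suitable coefficients.
The proofs rest on one theorem, which transfers finite Ramsey and density results about
coefficients to infinite configurations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the density finite sums theorem of Kra, Moreira, Richter and Robertson~\cite{KMRRfs}, a set of
positive upper Banach density has, for each $k$, a translate that contains all sums of at most $k$
distinct elements of some infinite set. In these sums the largest summand always has
coefficient~$1$. If summands may repeat, or if an asymmetric sum such as $b+2b'$ is taken in both
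orders, then the largest summand occurs with several coefficients, and positive density no longer
suffices. Subsections~3.2--3.4 of the survey~\cite{KMRRsurvey} ask which densities do suffice,
whether the freedom to choose the coefficients helps, and whether all obstructions live at a
logarithmic scale. Exact thresholds are known for certain sums of two terms~\cite{KR,Kousek}, and
Li and Su~\cite{LS} recently answered several of these questions negatively.

In this paper we give a general formula for the threshold. A \emph{word} is a tuple
$w=(w_1,\dots,w_k)$ of nonzero integers whose \emph{leading coefficient} $\lc(w)=w_k$ is positive
and whose \emph{tail sums} $s_j=w_j+\dots+w_k$ are all nonzero. The pairs $(s_{j+1},s_j)$,
$1\le j<k$, are the \emph{steps} of $w$. A \emph{configuration} $P$ is a finite nonempty set of
words. For $B\subset\N$ put
\[
w(B)=\{w_1b_1+\dots+w_kb_k:\ b_1<\dots<b_k\text{ in }B\},\qquad P(B)=\bigcup_{w\in P}w(B),
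\]
and let $L(P)=\{\lc(w):w\in P\}$. We call $P$ \emph{nonresonant} if distinct steps $(s,s')$ of its
words have distinct ratios $s'/s$. For example, $B+B+B=P(B)$ for
$P=\{(1,1,1),(2,1),(1,2),(3)\}$. Here $L(P)=\{1,2,3\}$, the steps are $(1,2)$, $(2,3)$ and
$(1,3)$, and $P$ is nonresonant.

Let $\FF$ be a family of configurations. A set $A\subset\N$ \emph{avoids} $\FF$ if it contains no
set $P(B)+t$ with $P\in\FF$, $B\subset\N$ infinite and $t\ge0$ an integer. A set of positive reals
is \emph{$\FF$-free} if it contains no dilate $xL(P)$ with $P\in\FF$ and $x>0$. Define
\[
\tau(\FF)=\inf_{F}\ \max\Big\{\frac{|M|}{|F|}:\ M\subset F\text{ is $\FF$-free}\Big\},
\]
where $F$ ranges over the finite nonempty subsets of $\N$.

\begin{mainthm}
Let $\FF$ be a family of nonresonant configurations.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every set that avoids $\FF$ has upper logarithmic density at most $\tau(\FF)$, and some set
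that avoids $\FF$ has logarithmic density exactly $\tau(\FF)$.
\item If $\FF$ is finite, then $\tau(\FF)$ is the supremum of the lower densities of the sets that
avoid $\FF$. If, in addition, the words of each $P\in\FF$ have a common sum, the same holds for
lower Banach density.
\item If $\FF$ is finite, then the supremum of the upper densities of the sets that avoid $\FF$
equals the supremum of the Lebesgue measures of the compact $\FF$-free subsets of $(0,1]$.
\end{enumerate}
\end{mainthm}

Thus the threshold depends only on the leading coefficients. Table~\ref{tab} lists some values.
Its first line answers Question~3.23 of~\cite{KMRRsurvey} in the restricted form left open
in~\cite{LS}, and the value $1/3$ shows that the construction given there for the unrestricted
form is asymptotically optimal among sets with no $\ell B+mB+t$. We also prove, for every $k$,
that each finite colouring of $\N$ has a monochromatic set $m_1B+\dots+m_kB$
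(Theorem~\ref{thm:colour}).

The Main Theorem does not cover resonant configurations. An example is $B+B+B+B$, which has the
steps $(1,2)$ and $(2,4)$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lcc@{}}
\hline
Configuration, up to translation & Threshold & Section\\
\hline
$B\oplus mB$ for some $m\ge2$ & $0$ & \ref{sec:mB}\\
$B\oplus m_2B\oplus\dots\oplus m_kB$ for some $1<m_2<\dots<m_k$ & $0$ & \ref{sec:mB}\\
$\ell B+mB$ for some $\ell,m\ge1$ & $1/3$ & \ref{sec:mB}\\
$\ell B\oplus mB$ for given $\ell\ne m$; also $B+B$ & $1/2$ & \ref{sec:mB}\\
$\ell B+mB$ for given $\ell\ne m$; also $B+B+B$ & $2/3$ & \ref{sec:mB}\\
$B\cup(B+C)\cup\dots\cup(B+kC)$, where $k+1$ is prime & $1-1/k$ & \ref{sec:box}\\
$\bigcup_{m\in\Pi}(B+mC)$ for some $k$-term progression $\Pi\subset\N$ & $0$ & \ref{sec:box}\\
\hline
\end{tabular}
\smallskip
\caption{Thresholds for upper logarithmic density.}\label{tab}
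\end{table}

\subsection*{Conventions}
We write $\N=\{1,2,\dots\}$, $[N]=\{1,\dots,N\}$ and $\T=\R/\Z$, and $\Q_+$ for the positive
rationals. For a bounded interval $I\subset(0,\infty)$ let $\mathsf d(A,I)=|A\cap I|/|\N\cap I|$.
The upper density and the upper logarithmic density of $A$ are
\[
\udens(A)=\limsup_{N\to\infty}\mathsf d(A,(0,N]),\qquad
\udlog(A)=\limsup_{N\to\infty}\frac1{\log N}\sum_{n\in A\cap[N]}\frac1n .
\]
The lower versions use $\liminf$, and the lower Banach density is the $\liminf$ of
$\mathsf d(A,I)$ as the length of $I$ tends to infinity. The symbol $|\cdot|$ also denotes Lebesgue
measure. The set $m_1B+\dots+m_kB$ consists of all sums $\sum m_ib_i$ with $b_i\in B$, and
$m_1B\oplus\dots\oplus m_kB$ of those in which the $b_i$ are distinct. Neither imposes an order on
the $b_i$.

\subsection*{Organisation}
Section~\ref{sec:shadow} proves the transference theorem and contains all the ergodic theory in
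the paper. Section~\ref{sec:thr} deduces the Main Theorem from it. Sections~\ref{sec:mB}
and~\ref{sec:box} give the applications, for one and for several infinite sets respectively.

\section{Shadows of colourings}\label{sec:shadow}

In this section we attach to a finite colouring of $\N$ a colouring of the possible leading
coefficients, which predicts the colours of infinite configurations.

\subsection{The result}
\begin{definition}
Let $\chi\colon\N\to[r]$. A map $c\colon\Q_+\to[r]$ is a \emph{shadow} of $\chi$ if for every
nonresonant configuration $P$ and every $q\in\Q_+$ there are an infinite $B\subset\N$ and an
integer $t\ge0$ such that
\begin{equation}\label{eq:shadow}
w(B)+t\subset\chi^{-1}\big(c(q\lc(w))\big)\qquad\text{for all }w\in P .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:shadow}
Let $\chi\colon\N\to[r]$, let $F\subset\Q_+$ be finite, and let $g_m\colon[r]\to\R$ for $m\in F$.
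Let $I_N\subset(0,\infty)$ be bounded intervals whose lengths tend to infinity. Then $\chi$ has a
shadow $c$ with
\begin{equation}\label{eq:weights}
\sum_{m\in F}g_m(c(m))\ \ge\ \limsup_{N\to\infty}\sum_{m\in F}\ \E_{n\in\N\cap mI_N}g_m(\chi(n)).
\end{equation}
\end{theorem}

\begin{remark}[Previously known cases]
For configurations with a single leading coefficient we claim nothing new; they are the subject
of \cite{KMRRbb,KMRRfs,Kousek,Her}. Kousek and Radi\'c~\cite{KR} found the upper and lower density
thresholds for $B+B$, and Kousek~\cite{Kousek} those for $\{mb+\ell b':b\le b'\}$. Both
configurations have two summands and two leading coefficients. Li and Su~\cite{LS} found the lower
Banach density threshold for $B+B$.
\end{remark}

\subsection{Strategy of the proof}
Suppose $F\subset\N$, and record the colouring near all the points $mn$, $m\in F$, at once.
Increasing $n$ by $1$ shifts the $m$-th record by $m$, so averaging over $n$ gives a measure
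$\lambda$ invariant under $S=\prod_mT^m$. This measure governs the choice of the largest summand.
The smaller summands and the translate $t$, however, shift all records by the same amount, and
$\lambda$ need not be invariant under such shifts.

We therefore couple the records a second time, by a measure $\rho$ invariant under $\prod_mT$. The
shadow is read off from a $\rho$-typical point. The main step is to glue $\lambda$ to several
copies of $\rho$, one for each tail sum. This is possible because we first choose compatible base
points, which we call origins, in the pronilfactors of the two measures. Once the glued measure is
available, we follow the recurrence scheme of~\cite{KMRRfs}.

\subsection{Notation and standard facts}
An \emph{interval sequence} $\Psi=(\Psi_N)$ is a sequence of intervals in $\N$ whose lengths tend
to infinity. We write $\Av_nu(n)=\lim_N\E_{n\in[N]}u(n)$. A bounded function on a measure
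preserving system is \emph{uniform} if all its Host--Kra seminorms vanish. A \emph{pronilsystem}
is an inverse limit of a sequence of minimal nilsystems, whose steps may be unbounded. A
\emph{monomial map} on a finite product of pronilsystems is a product of integer powers of their
transformations. We use the following facts, for which~\cite{HKbook} is a general reference.

\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item\label{N1} A pronilsystem $Z$ is distal and has a unique invariant measure $\nu_Z$. The orbit
closure of a point under a monomial map is a pronilsystem; we call its invariant measure the
\emph{orbit measure} of the point. The orbit closure under two monomial maps $R_1,R_2$ is uniquely
ergodic~\cite{Leibman}. Hence
$\Av_n\Av_bf(R_1^nR_2^bz)=\Av_b\Av_nf(R_1^nR_2^bz)$ for continuous $f$ and all $z$.
\item\label{N2} An ergodic system has a factor map $\pi$ onto a pronilsystem $Z$, its
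\emph{pronilfactor}, such that $f$ is uniform if and only if $\mathbb E(f\mid Z)=0$~\cite{HK05}.
Every factor map onto a pronilsystem agrees almost everywhere with $p\circ\pi$ for a continuous
equivariant surjection $p$ (see \cite[Appendix~A]{HKM}).
\item\label{N3} A uniform function stays uniform if we compose it with the transformation or lift
it to an extension, if we replace the transformation by a nonzero power, or if we replace the
measure by an absolutely continuous invariant measure or by almost any ergodic component.
\item\label{N4} Suppose that a system, not necessarily ergodic, has a factor which is a product of
pronilsystems with a monomial map and some invariant measure. Then uniform functions have
conditional expectation zero on that factor. This follows by applying \ref{N1}--\ref{N3} to the
ergodic components.
\item\label{N5} Let $R$ be an invertible measure preserving map, $e_1,\dots,e_k$ distinct nonzero
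integers, and $f_1,\dots,f_k$ bounded functions, one of them uniform. Put
$H_n=\prod_if_i\circ R^{e_in}$. Then $\E_{n\in\Psi_N}u(n)H_n\to0$ in $L^2$ for every interval
sequence $\Psi$ and every sequence $u$ with $|u|\le1$. For $u=1$ this is the usual van der Corput
estimate. The general case follows from it, because
$\|\E u(n)H_n\|_2^2\le\|\E H_n\otimes\overline{H_n}\|_2$ and $f\otimes\bar f$ is uniform when $f$ is.
\item\label{N6} If $\sigma$ is $R$-invariant and $\sigma(V)>0$, then
$\liminf_N\E_{n\in\Psi_N}\sigma\big(\bigcap_iR^{-e_in}V\big)>0$ for all integers $e_1,\dots,e_k$
and every interval sequence $\Psi$. This is Furstenberg's multiple recurrence theorem~\cite{Fur}.
\end{enumerate}

The next lemma is a one-sided form of \cite[Proposition~6.1]{HK09}.

\begin{lemma}\label{lem:rebase}
Let $S$ be a homeomorphism of a compact metric space $Y$, and let $\lambda$ be an ergodic measure
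carried by the $\omega$-limit set of $\mathbf a\in Y$. Let $\pi\colon Y\to Z$ be its pronilfactor.
Then there is $o\in Z$ such that $(\mathbf a,o)$ is generic for $(\mathrm{id},\pi)_*\lambda$ along
some interval sequence.
\end{lemma}

\begin{proof}
Write $S$ also for the map on $Z$. Choose $(y,z)$ generic for $(\mathrm{id},\pi)_*\lambda$ along
$([N])_N$, with $y$ in the $\omega$-limit set of $\mathbf a$. Take a net $n_\alpha\to\infty$ such
that $S^{n_\alpha}\mathbf a\to y$ and the maps $S^{n_\alpha}$ converge pointwise on $Z$. Since $Z$
is distal, the limit map is a bijection by Ellis's theorem~\cite{Ellis}. Let $o$ be the preimage
of $z$. The forward orbit of $(\mathbf a,o)$ accumulates at $(y,z)$, so suitable translates of the
intervals $[N]$ work.
\end{proof}

\subsection{Two measures and their origins}
Until the last paragraph of the proof we assume $F\subset\N$. Let $X=[r]^\Z$ with the shift
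$(Tx)(n)=x(n+1)$, and let $a\in X$ extend $\chi$. On $Y=X^F$ define
\[
(Sy)_m=T^my_m,\qquad (Ty)_m=Ty_m,
\]
and put $\mathbf a=(a)_{m\in F}$.

\subsubsection*{The measure $\lambda$}
Consider the continuous function
\[
G(y)=\sum_{m\in F}\frac1m\sum_{j=0}^{m-1}g_m(y_m(j)).
\]
The right-hand side of~\eqref{eq:weights} equals
$\Gamma:=\limsup_N\E_{n\in\N\cap I_N}G(S^n\mathbf a)$. Taking a weak limit of empirical measures
and then an ergodic component, we obtain an $S$-ergodic measure $\lambda$ on the $\omega$-limit
set of $\mathbf a$ with $\int G\,d\lambda\ge\Gamma$. Let $\pi_0\colon Y\to Z_0$ be its
pronilfactor, whose transformation we also call $S$. By Lemma~\ref{lem:rebase} there are
$o_0\in Z_0$ and an interval sequence $\Psi$ such that
\begin{equation}\label{eq:generic}
(\mathbf a,o_0)\text{ is generic for }(\mathrm{id},\pi_0)_*\lambda\text{ along }\Psi .
\end{equation}

\subsubsection*{The individual scales}
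The $m$-th marginal $\lambda_m$ of $\lambda$ is ergodic for $T^m$. Hence
$\mu_m=\frac1m\sum_{j<m}T^j_*\lambda_m$ is ergodic for $T$, and $\lambda_m\le m\mu_m$. Let
$\gamma_m\colon X\to W_m$ be the pronilfactor of $(X,\mu_m,T)$, and let $(\mu_{m,z})_{z\in W_m}$
be the disintegration of $\mu_m$ over it. The map $y\mapsto\gamma_m(y_m)$ is a factor map from
$(Y,\lambda,S)$ onto an orbit closure of $T^m$ in $W_m$. By \ref{N1} and \ref{N2} there is a
continuous $p_m\colon Z_0\to W_m$ with
\[
p_m\circ S=T^m\circ p_m,\qquad p_m(\pi_0(y))=\gamma_m(y_m)\quad\text{for $\lambda$-a.e.\ }y .
\]

\subsubsection*{The measure $\rho$}
Let $\omega$ be the orbit measure of the point $(p_m(o_0))_{m\in F}$ under $\prod_mT$. The measure
$\int\bigotimes_m\mu_{m,z_m}\,d\omega(z)$ on $Y$ is $T$-invariant, has marginals $\mu_m$, and has
image $\omega$ under $\prod_m\gamma_m$. As the $\mu_m$ and $\omega$ are ergodic, almost every
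ergodic component has the same marginals and the same image. Let $\rho$ be such a component, and
let $\pi\colon Y\to Z$ be the pronilfactor of $(Y,\rho,T)$. By \ref{N2} there are continuous
equivariant maps $q_m\colon Z\to W_m$ with $q_m(\pi(x))=\gamma_m(x_m)$ for $\rho$-a.e.\ $x$, and
$(q_m)_m$ maps $Z$ onto the orbit closure of $(p_m(o_0))_m$. So we can choose $o\in Z$ with
\begin{equation}\label{eq:origins}
q_m(o)=p_m(o_0)\qquad\text{for all }m\in F .
\end{equation}

Since $\int\sum_mg_m(x_m(0))\,d\rho(x)=\int G\,d\lambda\ge\Gamma$, there is $c\colon F\to[r]$ that
satisfies~\eqref{eq:weights} and for which
\[
E=\{x\in Y:\ x_m(0)=c(m)\text{ for all }m\in F\}
\]
has $\rho(E)>0$. None of these choices involves a configuration.

\subsection{Gluing}
Fix a nonresonant configuration $P$ with $L=L(P)\subset F$. Let $\Sigma\supset L$ be the set of
tail sums of its words, and let $\mathcal E$ be the set of their steps; recall that
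$0\notin\Sigma$. We write points of $Y\times Y^\Sigma$ as $(y,(x^s)_{s\in\Sigma})$ and points of
$Z_0\times Z^\Sigma$ as $\zeta=(\zeta_0,(\zeta_s)_{s\in\Sigma})$. On both spaces put
\[
R=S\times\prod_{s\in\Sigma}T^s .
\]
Let $\xi$ be the orbit measure of $\mathbf o=(o_0,(o)_{s\in\Sigma})$ under $R$. Its marginal
$\xi_0$ is $\nu_{Z_0}$. For $s\in\Sigma$ its marginal $\xi_s$ is the orbit measure of $o$ under
$T^s$, so $\xi_s=h_s\nu_Z$ with a $T^s$-invariant density $h_s\le|s|$.

\begin{proposition}\label{prop:glue}
There is an $R$-invariant probability measure $\sigma$ on $Y\times Y^\Sigma$ under which
\begin{enumerate}[label=\textup{(\roman*)}]
\item $y$ has law $\lambda$, and the law of $x^s$ is at most $|s|\rho$;
\item $\zeta=(\pi_0(y),(\pi(x^s))_{s\in\Sigma})$ has law $\xi$;
\item $(x^m)_m=y_m$ almost surely, for every $m\in L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta$ be the relatively independent joining of $\lambda$ and $\xi$ over $Z_0$. It is an
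invariant measure on pairs $(y,\zeta)$ with $\pi_0(y)=\zeta_0$. Let $\rho_s=(h_s\circ\pi)\rho$.
This measure is $T^s$-invariant, and $\pi_*\rho_s=\xi_s$. We claim that for $m\in L$,
\begin{equation}\label{eq:samelaw}
(y_m,\zeta_m)\text{ under }\theta\quad\text{has the same law as}\quad(x_m,\pi(x))\text{ under }\rho_m .
\end{equation}

By~\eqref{eq:origins}, $p_m(S^no_0)=T^{mn}p_m(o_0)=q_m(T^{mn}o)$ for all $n$. By continuity,
$p_m(\zeta_0)=q_m(\zeta_m)$ on the support of $\xi$. Therefore $\gamma_m(y_m)=q_m(\zeta_m)$ holds
$\theta$-almost surely.

Let $f$ be a bounded Borel function on $X$, and put $\tilde f(z)=\int f\,d\mu_{m,z}$. The function
$f'=f-\tilde f\circ\gamma_m$ is uniform for $(\mu_m,T)$. By \ref{N3} it is uniform for
$(\lambda_m,T^m)$, and $f'(y_m)$ is uniform for $\theta$. Now \ref{N4} gives
$\mathbb E_\theta(f(y_m)\mid\zeta)=\tilde f(q_m(\zeta_m))$. Likewise $f'(x_m)$ is uniform for
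$(\rho,T)$, so $\mathbb E_\rho(f(x_m)\mid\pi)=\tilde f(q_m(\pi(x)))$. Hence both laws
in~\eqref{eq:samelaw} equal $\int\mu_{m,q_m(z)}\otimes\delta_z\,d\xi_m(z)$, which proves the claim.

Sample $(y,\zeta)$ from $\theta$, and then sample the $x^s$ independently as follows. For
$s\notin L$ use $\rho_s$ conditioned on $\pi(x)=\zeta_s$. For $s=m\in L$ use $\rho_m$ conditioned
on $(x_m,\pi(x))=(y_m,\zeta_m)$. By~\eqref{eq:samelaw}, in each case this is a relatively
independent joining of $\theta$ and $(Y,\rho_s,T^s)$ over a common factor. So the law $\sigma$ of
$(y,(x^s)_s)$ is well defined and $R$-invariant, $x^s$ has law $\rho_s$, and (i)--(iii) hold.
\end{proof}

\subsection{Recurrence}
An \emph{$\eps$-model} of a Borel function $f\colon Y\to[0,1]$ on $Z$ is a continuous
$\phi\colon Z\to[0,1]$ with $\|\mathbb E_\rho(f\mid Z)-\phi\|_{L^1(\nu_Z)}\le\eps$. Models on $Z_0$
are defined in the same way from $\lambda$. They exist for every $\eps>0$. Implied constants in
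this subsection depend only on $P$.

\begin{lemma}\label{lem:model}
For $1\le i\le k$ let $s_i\in\Sigma$, let $e_i$ be a nonzero integer, and let $\phi_i$ be an
$\eps$-model of $f_i$ on $Z$. Suppose the numbers $e_i/s_i$ are distinct. Then for every
$u\colon\N\to[0,1]$ and every interval sequence $\Phi$,
\[
\limsup_N\Big\|\E_{b\in\Phi_N}u(b)\Big(\prod_if_i(T^{e_ib}x^{s_i})-\prod_i\phi_i(T^{e_ib}\zeta_{s_i})\Big)\Big\|_{L^1(\sigma)}
\le\eps\sum_i|s_i| .
\]
If no $e_i/s_i$ equals $1$ and $\phi_0$ is an $\eps$-model of $f_0$ on $Z_0$, we may include
factors $f_0(S^by)$ and $\phi_0(S^b\zeta_0)$ in the two products, at an additional cost of $\eps$.
\end{lemma}

\begin{proof}
Let $K=\prod_{s\in\Sigma}|s|$, and restrict to $b=Kn+j$ with $j$ fixed. Then
$f_i(T^{e_ib}x^{s_i})$ is the function $f_i(T^{e_ij}x^{s_i})$ composed with $R^{(Ke_i/s_i)n}$. For
the optional factor the exponent is $Kn$. The coefficients of $n$ are distinct nonzero integers.
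By Proposition~\ref{prop:glue}(i) and \ref{N3}, a uniform function of one coordinate is uniform
for $(\sigma,R)$. So \ref{N2} and \ref{N5} let us replace the $f_i$, one at a time, by their
conditional expectations on the pronilfactor, with an error that tends to $0$. By
Proposition~\ref{prop:glue}(i) again, replacing the $i$-th conditional expectation by $\phi_i$
costs at most $|s_i|\eps$ in $L^1(\sigma)$ for each $b$, and the cost for $\phi_0$ is at most $\eps$.
\end{proof}

\begin{lemma}[The translate]\label{lem:shift}
There is $t\ge0$ with $\sigma(T^tx^s\in E\text{ for all }s\in\Sigma)>0$.
\end{lemma}

\begin{proof}
Let $f=\mathbb E_\rho(1_E\mid Z)$. Applying \ref{N6} to a level set of $f$ gives
\[
\delta:=\liminf_N\E_{n\in[N]}\int\prod_{s\in\Sigma}f(T^{sn}z)\,d\nu_Z(z)>0 .
\]
Let $\phi$ be an $\eps$-model of $1_E$ on $Z$. The numbers $1/s$ are distinct. So by
Lemma~\ref{lem:model}, the average of the probability in question over $t\in[N]$ is, for large $N$,
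within $O(\eps)$ of
\[
\Av_t\int\prod_s\phi(T^t\zeta_s)\,d\xi=\Av_t\Av_n\prod_s\phi(T^{t+sn}o)
=\Av_n\int\prod_s\phi(T^{sn}z)\,d\nu_Z(z).
\]
Here we exchanged the averages by \ref{N1}. The last expression is at least $\delta-O(\eps)$, and
we take $\eps$ small.
\end{proof}

A \emph{box} is a set $V=\prod_{s\in\Sigma}V_s\subset Y^\Sigma$, where
$V_s=\prod_{m\in F}V_{s,m}$ and each $V_{s,m}\subset X$ is clopen. We write $\sigma(V)$ for
$\sigma(Y\times V)$. For $b\in\N$ the set
\[
V[b]=\{x\in V:\ T^{(s'-s)b}x^s\in V_{s'}\text{ for all }(s,s')\in\mathcal E\}
\]
is again a box.

\begin{proposition}[Adding one element]\label{prop:step}
Let $V$ be a box with $\sigma(V)>0$. Then there are infinitely many $b\in\N$ such that
$\sigma(V[b])>0$ and $T^{mb}a\in V_{m,m}$ for all $m\in L$.
\end{proposition}

\begin{proof}
Let $U=\{y\in Y:y_m\in V_{m,m}\text{ for all }m\in L\}$, a clopen set. On $Y\times Y^\Sigma$ define
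\begin{align*}
J_N&=\E_{b\in\Psi_N}1_U(S^b\mathbf a)\prod_{(s,s')\in\mathcal E}1_{V_{s'}}(T^{(s'-s)b}x^{s}),\\
J'_N&=\E_{b\in\Psi_N}1_U(S^by)\prod_{(s,s')\in\mathcal E}1_{V_{s'}}(T^{(s'-s)b}x^{s'}).
\end{align*}
Since $\int_{Y\times V}J_N\,d\sigma=\E_{b\in\Psi_N}1_U(S^b\mathbf a)\,\sigma(V[b])$, it suffices to
prove that
\begin{equation}\label{eq:goal}
\liminf_N\int_{Y\times V}J'_N\,d\sigma>0\qquad\text{and}\qquad\|J_N-J'_N\|_{L^1(\sigma)}\to0 .
\end{equation}

\emph{Step 1: positivity.}
Let $b$ be a multiple of $K=\prod_{s\in\Sigma}|s|$. Suppose that a point, its image under $R^b$,
and its images under $R^{(s'-s)b/s'}$ for $(s,s')\in\mathcal E$ all lie in $Y\times V$. Then,
outside a null set, the $b$-th term of $J'_N$ equals $1$ at this point; for the factor
$1_U(S^by)$ we use Proposition~\ref{prop:glue}(iii). All other terms are nonnegative, so the first
half of~\eqref{eq:goal} follows from \ref{N6}.

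\emph{Step 2: passing to models.}
Let $\phi_s$ be an $\eps$-model of $1_{V_s}$ on $Z$, and $\phi_0$ an $\eps$-model of $1_U$ on
$Z_0$. On $Z_0\times Z^{\mathcal E}$ define
\[
D=S\times\prod_{(s,s')\in\mathcal E}T^{s'-s},\qquad H=\phi_0\otimes\bigotimes_{(s,s')\in\mathcal E}\phi_{s'} .
\]
To each $\zeta$ we attach two points of this space,
\[
v(\zeta)=\big(o_0,(\zeta_s)_{(s,s')\in\mathcal E}\big),\qquad
v'(\zeta)=\big(\zeta_0,(\zeta_{s'})_{(s,s')\in\mathcal E}\big).
\]
By nonresonance the numbers $(s'-s)/s'=1-s/s'$ are distinct, and none equals $1$. So
Lemma~\ref{lem:model} gives
\begin{equation}\label{eq:J'}
\limsup_N\big\|J'_N-\E_{b\in\Psi_N}H(D^bv'(\zeta))\big\|_{L^1(\sigma)}=O(\eps).
\end{equation}
The numbers $(s'-s)/s$ are also distinct. By Lemma~\ref{lem:model} with
$u(b)=1_U(S^b\mathbf a)$, we may replace the product in $J_N$ by
$\eta_\zeta(b)=\prod_{(s,s')}\phi_{s'}(T^{(s'-s)b}\zeta_s)$ at a cost of $O(\eps)$.

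It remains to replace the weight $u$. Fix $\zeta$, and take any weak limit, along a subsequence of
$\Psi$, of the empirical measures of the sequence
\[
b\mapsto\big(S^b\mathbf a,\ D^bv(\zeta)\big)\in Y\times Z_0\times Z^{\mathcal E}.
\]
The limit is invariant, and by~\eqref{eq:generic} its marginal on $Y\times Z_0$ is
$(\mathrm{id},\pi_0)_*\lambda$. By \ref{N3} and \ref{N4}, the function
$1_U-\mathbb E_\lambda(1_U\mid Z_0)$ is orthogonal in this system to all functions on
$Z^{\mathcal E}$. As $1_U$ and the models are continuous, we obtain
\[
\limsup_N\Big|\E_{b\in\Psi_N}\big(1_U(S^b\mathbf a)-\phi_0(S^bo_0)\big)\eta_\zeta(b)\Big|\le\eps
\]
for every $\zeta$. The reverse Fatou lemma now gives
\begin{equation}\label{eq:J}
\limsup_N\big\|J_N-\E_{b\in\Psi_N}H(D^bv(\zeta))\big\|_{L^1(\sigma)}=O(\eps).
\end{equation}

\emph{Step 3: comparing the models.}
Put $\Delta_b(\zeta)=H(D^bv(\zeta))-H(D^bv'(\zeta))$. By \ref{N1}, $\E_{b\in\Psi_N}\Delta_b$
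converges everywhere to $\Delta:=\Av_b\Delta_b$. For $\zeta=R^n\mathbf o$ we have
$v'(\zeta)=D^nv(\zeta)$, because $\zeta_0=S^no_0$ and $\zeta_{s'}=T^{(s'-s)n}\zeta_s$. Hence
$\Delta(R^n\mathbf o)=0$ for all $n$.

Let $h$ be continuous. The sequence $(n,b)\mapsto h(R^n\mathbf o)\Delta_b(R^n\mathbf o)$ is a
continuous function evaluated along an orbit of two monomial maps. So \ref{N1} and dominated
convergence give
\[
\int h\Delta\,d\xi=\Av_b\Av_nh(R^n\mathbf o)\Delta_b(R^n\mathbf o)
=\Av_nh(R^n\mathbf o)\Delta(R^n\mathbf o)=0 .
\]
Thus $\Delta=0$ $\xi$-almost everywhere. By Proposition~\ref{prop:glue}(ii), \eqref{eq:J'}
and~\eqref{eq:J}, we get $\limsup_N\|J_N-J'_N\|_{L^1(\sigma)}=O(\eps)$. Letting $\eps\to0$
proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shadow}}
Take $t$ from Lemma~\ref{lem:shift} and put $V^0=(T^{-t}E)^\Sigma$. By
Proposition~\ref{prop:step} we can choose $b_1<b_2<\cdots$ so that the boxes $V^i=V^{i-1}[b_i]$
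have positive measure and $T^{mb_i}a\in V^{i-1}_{m,m}$ for all $m\in L$. We let the $b_i$ grow so
fast that $P(B)\subset\N$ for $B=\{b_i:i\in\N\}$.

Let $w=(w_1,\dots,w_k)\in P$ have tail sums $s_j$, put $m=w_k$, and let $i_1<\dots<i_k$. We show
by downward induction on $j$ that
\[
T^{w_jb_{i_j}+\dots+w_kb_{i_k}}a\in V^{i_j-1}_{s_j,m}.
\]
For $j=k$ this is the choice of $b_{i_k}$. Suppose it holds for some $j>1$. The boxes are nonempty
and decreasing, so the point lies in $V^{i_{j-1}}_{s_j,m}$. As $(s_j,s_{j-1})$ is a step with
$s_{j-1}-s_j=w_{j-1}$, the map $T^{w_{j-1}b_{i_{j-1}}}$ sends this set into
$V^{i_{j-1}-1}_{s_{j-1},m}$. This completes the induction. The case $j=1$ says that
$\chi(w_1b_{i_1}+\dots+w_kb_{i_k}+t)=c(m)$.

We have proved that for $F\subset\N$ there is $c\colon F\to[r]$ which
satisfies~\eqref{eq:weights}, and which satisfies~\eqref{eq:shadow} with $q=1$ for every
nonresonant $P$ with $L(P)\subset F$.

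Now let $F\subset\Q_+$. Choose finite sets $F\subset F_1\subset F_2\subset\cdots$ with union
$\Q_+$, and let $d_j$ be a common denominator of $F_j$. Apply what we have proved to the set
$d_jF_j$ and the intervals $I_N/d_j$, with weight $g_m$ at $d_jm$ for $m\in F$ and weight $0$
elsewhere. After rescaling, this gives $c_j\colon F_j\to[r]$ satisfying~\eqref{eq:weights}. If
$q\in F_j$ and $qL(P)\subset F_j$, multiplying all words of $P$ by the integer $d_jq$ gives a
nonresonant configuration with leading coefficients in $d_jF_j$. Since
$(d_jqw)(B)=w(d_jqB)$, the map $c_j$ satisfies~\eqref{eq:shadow} for $P$ and $q$. Any pointwise
limit of a subsequence of $(c_j)$ is the required shadow. \qed

\subsection{Comments on the proof}
\subsubsection*{Ingredients}
The deep inputs are the Host--Kra structure theorem, equidistribution on nilmanifolds, and
Szemer\'edi's theorem in the form \ref{N6}. Nonresonance is used only in Step~2 of
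Proposition~\ref{prop:step}, where it makes the exponents in \ref{N5} distinct.

\subsubsection*{Relation to earlier work}
The comparison of $J_N$ with $J_N'$, the choice of the translate and the nested boxes follow the
method of progressive measures of~\cite{KMRRfs}. Hern\'andez~\cite{Her} adapted that method to
linear forms with a common leading coefficient, and states his theorem without a condition on
ratios; we use none of its statements. Recording a set at two scales at once is an idea of Kousek
and Radi\'c~\cite{KR}, developed further in~\cite{Kousek}. The new ingredients are the second
coupling $\rho$, the compatible origins~\eqref{eq:origins}, and Proposition~\ref{prop:glue}. They
allow arbitrarily many scales, and they let the coefficients be chosen after the shadow is known.

\section{The density thresholds}\label{sec:thr}

In this section we prove the Main Theorem. Throughout, $\FF$ is a family of nonresonant
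configurations.

\subsection{Local densities of avoiding sets}
Colour $\N$ by membership in a set $A$. If $c$ is a shadow of this colouring, we call the set
$M\subset\Q_+$ on which $c$ takes the colour of $A$ a \emph{shadow of $A$}. If $M$ contains a
dilate of $L(P)$ and $P$ is nonresonant, then $A$ contains some $P(B)+t$ with $B$ infinite. So
every shadow of a set that avoids $\FF$ is $\FF$-free, and Theorem~\ref{thm:shadow} has the
following consequence.

\begin{proposition}\label{prop:local}
Let $A$ avoid $\FF$, let $F\subset\N$ be finite, and let $\beta_m\in\R$ for $m\in F$. If the lengths
of the intervals $I_N$ tend to infinity, then some $\FF$-free set $M\subset F$ satisfies
\[
\limsup_N\sum_{m\in F}\beta_m\,\mathsf d(A,mI_N)\le\sum_{m\in M}\beta_m .
\]
\end{proposition}

In other words, the densities of $A$ at the scales $mI_N$ are asymptotically an average of
indicator functions of $\FF$-free sets. In this sense all obstructions live at a logarithmic scale.

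\begin{lemma}\label{lem:log}
For every $A\subset\N$ and every finite $F\subset\N$, some shadow $M$ of $A$ satisfies
$|M\cap F|\ge\udlog(A)|F|$.
\end{lemma}

\begin{proof}
Let $\alpha(x)=|A\cap(0,x]|/x$. Partial summation gives
\[
\int_1^N\alpha(mx)\frac{dx}x=\sum_{n\in A\cap[N]}\frac1n+O_m(1).
\]
Summing over $m\in F$ shows that $\limsup_{x\to\infty}\sum_{m\in F}\alpha(mx)\ge\udlog(A)|F|$.
Apply Theorem~\ref{thm:shadow} to intervals $(0,x_N]$ that realise this $\limsup$.
\end{proof}

\subsection{A tower at logarithmic scale}
The next lemma is an explicit Rokhlin tower. It generalises the constructions in
\cite[Example~3.6]{KMRRsurvey} and~\cite{KR}.

\begin{lemma}\label{lem:tower}
Let $\FF$ be finite and $0<\eps\le1$. There are a finite $F\subset\N$, a closed arc $J\subset\T$
with $|F||J|>1-\eps$, and arbitrarily large $\kappa>0$ such that the arcs $J_m=J+\kappa\log m$,
$m\in F$, are disjoint and have the following property. If $P\in\FF$, $z\in\T$, and
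$z+\kappa\log\ell\in J_{m_\ell}$ with $m_\ell\in F$ for each $\ell\in L(P)$, then $m_\ell/\ell$
does not depend on $\ell$.
\end{lemma}

\begin{proof}
Choose primes $p_1,\dots,p_d$ and $e\in\N$ such that every leading coefficient divides
$(p_1\cdots p_d)^e$. Let
\begin{equation}\label{eq:box}
F_n=\{p_1^{a_1}\cdots p_d^{a_d}:0\le a_i<n\}.
\end{equation}
Take $F=F_{n-e}$ and $|J|=(1-\eps/2)n^{-d}$, with $n$ large. By Kronecker's theorem there are
arbitrarily large $\kappa$ for which each $\kappa\log p_i$ is as close as we like to $n^{-i}$ in
$\T$. The points $\kappa\log m$, $m\in F_n$, are then close to distinct multiples of $n^{-d}$, so
the arcs $J_m$, $m\in F_n$, are disjoint. Finally, for $\ell,\ell'\in L(P)$ the point
$z+\kappa\log(\ell\ell')$ lies in both $J_{m_\ell\ell'}$ and $J_{m_{\ell'}\ell}$. Both indices are
in $F_n$, so they are equal.
\end{proof}

By the definition of $\tau$, the set $F$ has an $\FF$-free subset $M$ with
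$|M|\ge\tau(\FF)|F|$. The compact set $K=\bigcup_{m\in M}J_m$ therefore satisfies
\begin{equation}\label{eq:K}
|K|\ge(1-\eps)\tau(\FF),\qquad z+\kappa\log L(P)\not\subset K\quad(z\in\T,\ P\in\FF).
\end{equation}
By compactness, the second property also holds for a neighbourhood of $K$.

We say that $A$ \emph{strongly avoids} $\FF$ if, for each $P\in\FF$ and $C>0$, only finitely many
$b\in\N$ satisfy $\operatorname{dist}(\ell b,A)\le C$ for all $\ell\in L(P)$. Such a set avoids
$\FF$, as one sees by fixing all summands except the largest.

\subsection{Proof of the Main Theorem}
\subsubsection*{Part \textup{(a)}}
If $A$ avoids $\FF$, its shadows are $\FF$-free, and Lemma~\ref{lem:log} gives
$\udlog(A)\le\tau(\FF)$.

For the example, exhaust $\FF$ by finite families $\FF_1\subset\FF_2\subset\cdots$. Take $\kappa_j$
and $K_j$ as in~\eqref{eq:K} for $\FF_j$ and $\eps=1/j$, so that $|K_j|\ge(1-1/j)\tau(\FF)$. Choose
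$\eta_j>0$ such that the second property in~\eqref{eq:K} holds for the $\eta_j$-neighbourhood of
$K_j$. Let $A_j=\{n:\kappa_j\log n\in K_j\}$. Comparison with an integral gives a constant $C_j$ with
\[
\Big|\sum_{n\in A_j\cap(u,v]}\frac1n-|K_j|\log\frac vu\Big|\le C_j\qquad(1\le u\le v).
\]
Choose $N_j$ with $N_{j+1}>jN_j$, $N_j\ge j\kappa_j/\eta_j$ and
$\log N_j\ge j\sum_{i\le j}(C_i+\log i)$, and put
\[
A=\bigcup_{j\ge1}A_j\cap(jN_j,N_{j+1}].
\]
The last condition on $N_j$ makes the errors $C_j$ and the gaps negligible, so $A$ has lower
logarithmic density at least $\tau(\FF)$.

We check that $A$ strongly avoids $\FF$. Fix $P$ and $C$. Suppose that $b$ is large and that
$n_\ell\in A$ satisfies $|n_\ell-\ell b|\le C$ for each $\ell\in L(P)$. The ratios of the $n_\ell$
are bounded, so they all lie in one block $(jN_j,N_{j+1}]$. Here $j$ is large, and in particular
$P\in\FF_j$. But
\[
|\kappa_j\log n_\ell-\kappa_j\log(\ell b)|\le2C\kappa_j/N_j\le2C\eta_j/j<\eta_j,
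\]
which contradicts the choice of $\eta_j$. By the upper bound already proved, the logarithmic
density of $A$ is exactly $\tau(\FF)$.

\subsubsection*{Part \textup{(b)}}
Lower density and lower Banach density are at most $\udlog$, so the upper bounds follow from (a).
With $K$ as in~\eqref{eq:K}, the set $\{n:\kappa\log n\in K\}$ strongly avoids $\FF$. Its lower
density is at least $e^{-2/\kappa}|K|$, and we may take $\kappa$ large and $\eps$ small.

For lower Banach density we add an irrational rotation, as Li and Su~\cite{LS} did for $B+B$. Let
$A=\{n:n\alpha+\kappa\log n\in K\}$ with $\alpha\notin\Q$. On distant intervals of fixed length,
$\kappa\log n$ is nearly constant. So Weyl's theorem shows that $A$ has lower Banach density $|K|$.
Suppose that $P(B)+t\subset A$, and that all words of $P$ have sum $s$. Passing to a subset of
$B$, we may assume that $b\alpha\to\beta$ and $\kappa\log b\to z$ in $\T$ as $b\to\infty$ in $B$.
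In each word let the summands tend to infinity one after another, starting with the largest. This
gives $z+s\beta+t\alpha+\kappa\log L(P)\subset K$, contrary to~\eqref{eq:K}.

\subsubsection*{Part \textup{(c)}}
Let $U\subset(0,1]$ be compact and $\FF$-free. Since $\FF$ is finite, we can enlarge $U$ to an
$\FF$-free finite union of closed subintervals of $(0,1]$. The set $A=\N\cap\bigcup_jj!\,U$ has
$\udens(A)\ge|U|$. Large elements of $A$ with bounded ratios lie in the same set $j!\,U$. So if $A$
did not strongly avoid $\FF$, a limit point $x$ of the quotients $b/j!$ would satisfy
$xL(P)\subset U$, which is impossible.

Conversely, let $A$ avoid $\FF$, and take $F$, $J$ and $\kappa$ from Lemma~\ref{lem:tower}. For
each component $H$ of $\{x>0:\kappa\log x\in J\}$ put $F_H=\{m\in F:mH\subset[\eps,1]\}$. The
intervals $mH$ with $m\in F_H$ are disjoint and finite in number. For large $\kappa$ their total
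length exceeds $1-3\eps$. Proposition~\ref{prop:local}, with $I_N=NH$ and $\beta_m=|mH|$, gives
$\FF$-free sets $M_H\subset F_H$ such that
\[
\limsup_N\frac1N\sum_{m\in F_H}|A\cap NmH|\le\sum_{m\in M_H}|mH| .
\]
Hence the compact set $U=\bigcup_H\bigcup_{m\in M_H}mH$ satisfies $\udens(A)\le|U|+3\eps$.

It remains to see that $U$ is $\FF$-free. Suppose that $x\ell\in m_\ell H_\ell$ with
$m_\ell\in M_{H_\ell}$ for all $\ell\in L(P)$. By Lemma~\ref{lem:tower}, $m_\ell=q\ell$ for a
single $q$. Every $H_\ell$ then contains $x/q$, so they all equal one component $H$, and
$qL(P)\subset M_H$. This contradicts the choice of $M_H$. \qed

\section{Sumsets of the form \texorpdfstring{$m_1B+\dots+m_kB$}{m1B+...+mkB}}\label{sec:mB}

In this section we apply the results above to Subsection~3.4 of~\cite{KMRRsurvey}. For each fixed
$m\ge2$ there is a $2$-colouring of $\N$ with no monochromatic $B\oplus mB$, $B$
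infinite~\cite{Hin79}. The survey asks what happens when $m$ may depend on the set or the colouring.

\begin{question}[{\cite[Question~3.19]{KMRRsurvey}}]
Does every finite colouring of $\N$ have a monochromatic set $B+mB$ with $m\in\N$ and $B$ infinite?
\end{question}

\begin{question}[{\cite[Question~3.23]{KMRRsurvey}}]
If $\udlog(A)>0$, must $A$ contain $B+mB+t$ with $m\ge2$, $t\ge0$ and $B$ infinite?
\end{question}

Li and Su~\cite{LS} answered the second question negatively. Their sets have logarithmic density
arbitrarily close to $1/3$ and contain no $\ell B+mB+t$. Their argument uses the diagonal terms,
and they left open the version with $B\oplus mB$.

\subsection{Choosing the coefficients}
Let $k\ge2$. For $x=(x_1,\dots,x_k)$ and $I\subset[k]$ write $x_I=\sum_{i\in I}x_i$, and let
\[
Q(x)=\prod\big(x_Jx_{I'}-x_{J'}x_I\big).
\]
The product is over all distinct pairs $(I,J)\ne(I',J')$ with
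$\emptyset\ne I\subsetneq J\subset[k]$ and $\emptyset\ne I'\subsetneq J'\subset[k]$. By unique
factorisation, $Q$ is a nonzero homogeneous polynomial. The condition $Q(x)\ne0$ is symmetric in
the $x_i$ and forces them to be distinct.

For $\mathbf m\in\N^k$ let $P_{\mathbf m}$ consist of the words $(m_{I_1},\dots,m_{I_j})$, where
$(I_1,\dots,I_j)$ is an ordered partition of $[k]$. Then
\[
P_{\mathbf m}(B)=m_1B+\dots+m_kB,\qquad L(P_{\mathbf m})=\{m_I:I\ne\emptyset\}.
\]
The steps have the form $(m_I,m_J)$ with $I\subsetneq J$, so $P_{\mathbf m}$ is nonresonant if
$Q(\mathbf m)\ne0$. The words of length $k$ give $m_1B\oplus\dots\oplus m_kB$, and their leading
coefficients are $m_1,\dots,m_k$. We will use that a nonzero polynomial cannot vanish on a product
of sets each of which has more elements than its degree.

\begin{theorem}\label{thm:restricted}
Let $\udlog(A)>0$ and $k\ge2$. Then there are powers of two $1=m_1<\dots<m_k$, an infinite
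$B\subset\N$ and $t\ge0$ with $(m_1B\oplus\dots\oplus m_kB)+t\subset A$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:log} with $F=\{1,2,\dots,2^N\}\cap\{2^j:j\ge0\}$ and $N$ large. The resulting
shadow $M$ contains more than $\deg Q$ powers of two. So it contains powers of two
$x_1<\dots<x_k$ with $Q(x)\ne0$. Put $m_i=x_i/x_1$. The words of length $k$ in $P_{\mathbf m}$ form
a nonresonant configuration, and $M$ contains a dilate of its set of leading coefficients.
\end{proof}

\begin{theorem}\label{thm:colour}
For every finite colouring of $\N$ and every $k\ge2$ there are integers $1=m_1<\dots<m_k$ and an
infinite $B\subset\N$ such that $m_1B+\dots+m_kB$ is monochromatic.
\end{theorem}

\begin{proof}
Let $\chi$ be the colouring, and put $\chi_j(n)=\chi(j!\lceil n/j!\rceil)$. Let $c_j$ be a shadow
of $\chi_j$, and let $c$ be a pointwise limit of a subsequence of $(c_j)$. By Hindman's
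theorem~\cite{Hin74}, $c$ is constant on the finite sums of some infinite sequence in $\N$. Let
$x_1$ be its first term. Among the later terms choose infinitely many disjoint finite blocks whose
sums are distinct multiples of $x_1$. By homogeneity, $Q(x_1,\cdot)$ is not the zero polynomial.
So there are block sums $x_2<\dots<x_k$ with $Q(x)\ne0$. Put $m_i=x_i/x_1$ and $s=\sum_im_i$. Then
$c$ is constant on $x_1L(P_{\mathbf m})$, and so is $c_j$ for some $j\ge s$.

Hence $P_{\mathbf m}(B)+t$ is monochromatic for $\chi_j$, for some infinite $B$ and some $t\ge0$.
We may assume that $B$ lies in one class $b_0$ modulo $j!$. All elements of $P_{\mathbf m}(B)$ are
then congruent to $sb_0$ modulo $j!$. So $P_{\mathbf m}(B)+t'$ is monochromatic for $\chi$, where
$t'\ge t$ is least with $j!\mid sb_0+t'$. Since $s\mid j!$, we have $s\mid t'$, and
$P_{\mathbf m}(B)+t'=P_{\mathbf m}(B+t'/s)$.
\end{proof}

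\subsection{Evaluating the thresholds}
For a finite nonempty $L\subset\N$ write $\tau(L)$ for $\tau(\{P\})$, where $L(P)=L$.

\begin{lemma}\label{lem:tile}
We have $\tau(L)=1-1/|L|$ in each of the following cases: $|L|\le2$; $L=\{\ell,m,\ell+m\}$ with
$\ell\ne m$; and $L=[k]$ with $k+1$ prime.
\end{lemma}

\begin{proof}
Taking $F=L$ gives the upper bound. Let $\Lambda\le\Q_+$ be the group generated by the ratios of
elements of $L$. In each case there is a homomorphism $\varphi$ from $\Lambda$ to a group of order
$|L|$ that is nontrivial on each ratio of distinct elements. This is clear for $|L|\le2$. In the
second case $m/\ell$ and $(\ell+m)/\ell$ are multiplicatively independent, since for coprime
$\ell,m$ the sum $\ell+m$ is coprime to $\ell m$; send them to $1$ and $2$ in $\Z/3\Z$. In the
third case reduce modulo $k+1$.

On each coset $x_0\Lambda$ give $x$ the label $\varphi(x/x_0)$. Every dilate of $L$ in $\Q_+$
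receives all $|L|$ labels. So deleting the least frequent label from a finite set leaves no dilate
of $L$.
\end{proof}

\begin{corollary}\label{cor:values}
The largest upper logarithmic density of a set containing no translate of the stated form, with
$B$ infinite, is
\begin{enumerate}[label=\textup{(\roman*)}]
\item $1/3$ for $\ell B+mB$, when $\ell,m\in\N$ are arbitrary;
\item $1/2$ for $B+B$, and for $\ell B\oplus mB$ with given $\ell\ne m$;
\item $2/3$ for $B+B+B$, and for $\ell B+mB$ with given $\ell\ne m$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)} the same numbers are the thresholds for lower density and for
lower Banach density.
\end{corollary}

\begin{proof}
The configuration $\ell B+mB$ has the steps $(\ell,\ell+m)$ and $(m,\ell+m)$, so it is
nonresonant. Its leading coefficients are $\ell$, $m$ and $\ell+m$. In (i) the $\FF$-free subsets
of $\N$ are therefore exactly the sum-free sets. Every finite $F\subset\N$ has a sum-free subset of
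size at least $|F|/3$, by Erd\H{o}s~\cite{Erdos}, and the constant $1/3$ is optimal, by Eberhard,
Green and Manners~\cite{EGM}. So $\tau(\FF)=1/3$. For (ii) and (iii) use Lemma~\ref{lem:tile}. In
each case the Main Theorem finishes the proof.
\end{proof}

\begin{remark}
By (ii), logarithmic density above $1/2$ forces some $B+B+t$. Li and Su~\cite{LS} asked this under
an additional equidistribution hypothesis, which is thus not needed. For Question~3.23 as it is
literally stated, the Main Theorem identifies the threshold as $\tau(\FF)$ for the family of sets
$\{1,m,m+1\}$, $m\ge2$. This number is at least $1/3$, but we do not know its value.
\end{remark}

\section{Linear forms in several infinite sets}\label{sec:box}

In this section each variable ranges over its own infinite set, with no restriction on the order.
For the single form $x_1+\dots+x_k$, positive upper Banach density suffices. This was proved
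in~\cite{MRR} for $k=2$, in~\cite{KMRRk} for all $k$, and in~\cite{LS} for all countably infinite
abelian groups. We now treat systems of forms.

Let $\mathcal S$ be a finite set of nonzero linear forms in $x_1,\dots,x_k$ with nonnegative
integer coefficients, in which every variable occurs. Let $L_i$ be the set of nonzero coefficients
of $x_i$. A \emph{restriction} is a nonzero form obtained from a member of $\mathcal S$ by deleting
some of its terms, possibly none.

\begin{theorem}\label{thm:box}
Suppose that no two distinct restrictions with at least two terms are proportional. Then
$\max_i\tau(L_i)$ is the largest upper logarithmic density of a set that contains no set
\[
t+\bigcup_{\psi\in\mathcal S}\psi(B_1\times\dots\times B_k)
\]
with $t\ge0$ and $B_1,\dots,B_k\subset\N$ infinite.
\end{theorem}

\begin{proof}
The proof of part (a) of the Main Theorem gives a set of logarithmic density $\tau(L_i)$ that
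strongly avoids the configuration $\{(\ell):\ell\in L_i\}$. Fixing all variables except the $i$-th
shows that it contains no set of the stated form.

Conversely, let $\delta=\udlog(A)>\delta'>\max_i\tau(L_i)$. Consider the pairs $(\psi,\psi^+)$ of
restrictions in which $\psi$ arises from $\psi^+$ by deleting one term. For two such pairs, an
identity $\psi^+\varphi=\varphi^+\psi$ forces $\psi^+$ to be proportional to $\varphi^+$. Then
$\psi^+=\varphi^+$ by hypothesis, and so $\psi=\varphi$. Hence the product $Q'$ of the polynomials
$\psi^+\varphi-\varphi^+\psi$, over distinct pairs, is nonzero.

Choose finite sets $G_i\subset\N$ in which every subset of size at least $\delta'|G_i|$ contains a
dilate of $L_i$. Let $F_n$ be as in~\eqref{eq:box}, using all primes that divide elements of the
$G_i$, and the prime $2$. Lemma~\ref{lem:log} gives a shadow $M$ of $A$ with
$|M\cap F_n|\ge\delta|F_n|$. The average of $|M\cap qG_i|/|G_i|$ over $q\in F_n$ is at least
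$\delta-o(1)$ as $n\to\infty$. So $M\cap qG_i$ contains a dilate of $L_i$ for at least
$(\delta-\delta'-o(1))|F_n|$ values of $q$. Each dilate arises from at most $|G_i|$ values. Thus
for large $n$ the set $M$ contains more than $\deg Q'$ dilates of each $L_i$, and there is
$u\in\Q_+^k$ with $Q'(u)\ne0$ and $u_iL_i\subset M$ for all $i$.

Let $d$ be a common denominator of the $u_i$. For each $\psi=\sum a_ix_i\in\mathcal S$, take as
words all orderings of the numbers $du_ia_i$ with $a_i\ne0$. The resulting configuration $P$ is
nonresonant because $Q'(u)\ne0$, and $L(P)/d\subset M$. So $P(B)+t\subset A$ for some infinite $B$
and some $t\ge0$. Split $B$ into infinite sets $B'_1,\dots,B'_k$, and put $B_i=du_iB'_i$.
\end{proof}

We finish with two infinite forms of Szemer\'edi's theorem in which every pair $(b,c)\in B\times C$
gives a progression, whichever of $b$ and $c$ is larger.

\begin{corollary}
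Let $k\in\N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\udlog(A)>\tau([k])$, then there are infinite $B,C\subset\N$ with $B+jC\subset A$ for
$0\le j\le k$. The constant $\tau([k])$ is optimal, and it equals $1-1/k$ if $k+1$ is prime.
\item If $\udlog(A)>0$, then there are a $k$-term arithmetic progression $\Pi\subset\N$ and
infinite $B,C\subset\N$ with $B+mC\subset A$ for all $m\in\Pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{thm:box} and Lemma~\ref{lem:tile} to the forms $x_1+jx_2$, and absorb
$t$ into $B$.

For (ii), apply Lemma~\ref{lem:log} with $F=[N]$ and $N$ large. By Szemer\'edi's
theorem~\cite{Sz}, the shadow $M$ contains a $k$-term progression $\Pi$. It also contains an
integer $x$ such that $x^2$ is not a product of two elements of $\Pi$. The words $(x,m)$ and
$(m,x)$, $m\in\Pi$, have steps with the distinct ratios $1+x/m$ and $1+m/x$, and their leading
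coefficients lie in $M$. So there are an infinite set $B'$ and $t\ge0$ with
$(xB'\oplus mB')+t\subset A$ for all $m\in\Pi$. Split $B'$ into infinite sets $B''$ and $C$, and
put $B=xB''+t$.
\end{proof}

\end{document}
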